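\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\BB{\mathbb{B}}
\def\DD{\mathbb{D}}
\def\VR{\mathscr{VR}}
\def\vr{\mathtt{VR}}
\def\MH{\mathsf{MH}}
\def\WW{\mathsf{w}}
\def\Dist{\mathsf{Dist}}
\def\diam{\mathsf{diam}}
\def\ex{\mathsf{ex}}
\def\sym{\mathsf{sym}}
\def\dint{d_{\mathsf{int}}}

\title{On the stability of $\ell_p$-Vietoris-Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
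We determine how the stability theorem of Ivanov and Xu depends on the homological degree $n$. (1) We find its optimal constant for every distance matrix norm and every $n$. (2) We show that, for the simplicial sets, the degree can be removed from the estimate if one of the two spaces is a closed Riemannian manifold. For blurred magnitude homology on a bounded range of scales the new estimate is Lipschitz, and its constant is optimal on spheres up to an additive $2$. (3) We show that for general compact spaces even continuity is not uniform in the degree. For every $p<\infty$ there is a compact doubling space whose $\ell_p$-Vietoris-Rips simplicial sets and complexes have classes of arbitrarily high degree that persist over one fixed interval. For $p=1$ it is a subset of the plane with an arbitrarily small bi-Lipschitz perturbation of the $\ell_1$-metric.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
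\tableofcontents

\section{Introduction}

The persistent homology of the Vietoris-Rips complex is $2$-Lipschitz with respect to the Gromov-Hausdorff distance \cite{CCGMO}, \cite{CSO}. The constant is the same in all degrees, so one finite sample of a compact space approximates all of its persistent homology at once. Otter \cite{Otter} defined blurred magnitude homology by filtering tuples of points by length instead of diameter, and Govc and Hepworth \cite{GH} expressed the magnitude of a finite space through its barcodes in all degrees. Cho \cite{Cho} placed the two theories in a family indexed by $p\in[1,\infty]$.

Ivanov and Xu \cite{IX} studied Cho's simplicial sets $\VR^p_{<r}X$, related simplicial complexes $\vr^p_{<r}X$, and more general simplicial sets $\VR^\nu_{<r}X$ defined by a distance matrix norm $\nu$. Their stability theorem \cite[Th.~4.2]{IX} says that
\begin{equation}\label{eq:IX}
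\dint(H_n(\VR^\nu_{<*}X),H_n(\VR^\nu_{<*}Y))\leq 2C_{n+2}(\nu)\cdot d_{GH}(X,Y),
\end{equation}
where $C_n(\nu)=n^{1/p}$ in the $\ell_p$-case. For the $\ell_p$-simplicial sets of finite spaces, Blaser, Brun, Gardaa and Salbu \cite{BBGS} lowered $n+2$ to $n+1$. Melodia \cite{Mel} also obtained the factor $n+1$ for $p=1$, with an example showing that it cannot be dropped.

For $p<\infty$ and a fixed pair of spaces, these estimates lose all content as $n$ grows. We find the optimal constant in \eqref{eq:IX}, and then turn to our main question: if $Y$ tends to a fixed space $X$, does its persistent homology converge uniformly in $n$? Below, $\dint^R$ denotes the interleaving distance on scales at most $R$. The definitions are recalled in Section \ref{sec:prelim}.

\subsection{The optimal constant}
For every $\nu$, every $n$ and every non-zero coefficient ring, the least constant that can be put in \eqref{eq:IX} is
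\begin{equation}
2C_{n+1}(\nu)
\end{equation}
(Theorem \ref{th:optimal}). In particular, it is $2(n+1)^{1/p}$ for both $\VR^p$ and $\vr^p$. The upper bound follows the argument of \cite{BBGS}. Our contribution here is the lower bound, which also covers the case $C_n(\nu)=C_{n+1}(\nu)$.

\subsection{Riemannian manifolds}
Near a closed Riemannian manifold $M$ of dimension $m\geq2$, the degree can be replaced by the dimension. There is $\rho>0$ such that, for an arbitrary metric space $Y$ and any $\nu$,
\begin{equation}
\sup_n\,\dint^R(H_n(\VR^\nu_{<*}M),H_n(\VR^\nu_{<*}Y))\leq 2C_{m+1}(\nu)\cdot d_{GH}(M,Y)
\end{equation}
whenever $R<\rho-2d_{GH}(M,Y)$. For blurred magnitude homology we reach all scales. If $N\geq1$ is an integer and $R<N(\rho-4d_{GH}(M,Y))$, then
\begin{equation}\label{eq:introMH}
\sup_n\,\dint^R(\MH_{n,<*}(M),\MH_{n,<*}(Y))\leq 2N(m+1)\cdot d_{GH}(M,Y).
\end{equation}
For the unit sphere \eqref{eq:introMH} holds with $\rho=\pi$, and its constant cannot be made smaller than $2N(m+1)-2$ (Proposition \ref{prop:sphere}). For $\VR^p$ with $1<p<\infty$ and any finite $R$, we obtain a bound of order $d_{GH}(M,Y)^{1/2}$, again uniform in $n$. These estimates hold for all finite-dimensional spaces satisfying a local convexity condition (Theorem \ref{th:convex}). We do not know whether the exponent $1/2$ is optimal, or whether Theorem \ref{th:convex} extends to the complexes $\vr^p$.

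\subsection{Failure of uniform continuity}
One would like to replace convexity by compactness, or at least by a doubling condition. We prove that this is impossible, whatever modulus of continuity is allowed. We construct a metric on the union $X$ of a plane triangle and two points, and numbers $r_0<r_1$, such that the natural map
\begin{equation}
H_n(\VR^1_{<r_0}X)\longrightarrow H_n(\vr^1_{<r_1}X)
\end{equation}
is non-zero for every odd $n\geq3$ (Theorem \ref{th:example}). As a consequence, for every $p<\infty$ there are a compact doubling space $X_p$ and constants $R,\kappa>0$ such that
\begin{equation}
\sup_n\,\dint^R(H_n(\VR^p_{<*}X_p),H_n(\VR^p_{<*}Y))\geq\kappa
\end{equation}
for \emph{every} finite metric space $Y$, and likewise for $\vr^p$ (Corollary \ref{cor:example}). After rescaling, the metric of $X$ can be made $(1+\varepsilon)$-bi-Lipschitz equivalent to one to which Theorem \ref{th:convex} applies.

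\section{Vietoris-Rips spaces}\label{sec:prelim}

In this section we fix notation, following \cite{IX}, and describe geometric realizations in terms of step functions. Homology has coefficients in a non-zero commutative ring $\KK$.

\subsection{Distance matrix norms}
Let $\Dist_{[n]}$ be the cone of pseudometrics on $[n]=\{0,\dots,n\}$, viewed as matrices. The operators $\partial_i$ and $s_i$ delete and double the $i$-th point. A \emph{distance matrix norm} is a family of maps $\nu:\Dist_{[n]}\to\RR_{\geq0}$ that are positively homogeneous, subadditive and monotone in the entries, and satisfy
\begin{equation}
\nu(\partial_iD)\leq\nu(D),\qquad \nu(s_iD)=\nu(D),\qquad \nu(E_1)=1.
\end{equation}
Here $E_n\in\Dist_{[n]}$ has all off-diagonal entries equal to $1$. The numbers $C_n=C_n(\nu)=\nu(E_n)$ are non-decreasing, and $C_0=0$. The basic example is
\begin{equation}
\nu_p(D)=\max_{i_0<\dots<i_l}\|D_{i_0,i_1},\dots,D_{i_{l-1},i_l}\|_p .
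\end{equation}
We write $\nu^\sym(D)$ for the minimum of $\nu$ over all reorderings of the points.

Let $\mu$ be $\nu$ or $\nu^\sym$. The \emph{weight} $\WW_\mu(\sigma)$ of a tuple $\sigma$ in a pseudometric space $X$ is the value of $\mu$ on its distance matrix. It is at least the diameter of $\sigma$. The tuples of weight less than $r$ form the simplicial set $\VR^\mu_{<r}X$. For $\mu=\nu_p$ we write $\WW_p$ and $\VR^p$. Thus $\WW_1$ is the \emph{length} $\sum d(x_i,x_{i+1})$, and blurred magnitude homology is $\MH_{n,<r}(X)=H_n(\VR^1_{<r}X)$.

The complex $\vr^p_{<r}X$ consists of the finite sets that have an ordering with $\WW_p<r$. It is homotopy equivalent to $\VR^{\mu}_{<r}X$ for $\mu=\nu_p^\sym$, naturally in $r$ \cite[Prop.~2.5]{IX}.

\begin{remark}
Contrary to \cite[Lemma 2.2]{IX}, $\nu^\sym$ need not be subadditive. The three matrices in $\Dist_{[2]}$ that put one point at distance $1$ from two coinciding points have $\nu_1^\sym=1$, while their sum has $\nu_1^\sym=4$. This does not affect the homotopy equivalence just quoted. Also, since $E_n$ is invariant under reordering, for both $\mu=\nu$ and $\mu=\nu^\sym$ we have
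\begin{equation}\label{eq:shift}
D\leq D'+\delta E_n\quad\Rightarrow\quad\mu(D)\leq\mu(D')+\delta C_n .
\end{equation}
\end{remark}

\subsection{Distances}
Two persistent modules $P,Q$ are \emph{$c$-interleaved} if there are natural maps $P(r)\to Q(r+c)$ and $Q(r)\to P(r+c)$ whose composites are the structure maps. The infimum of such $c$ is $\dint(P,Q)$. To define $\dint^R(P,Q)$ we first replace $P(r)$ and $Q(r)$ by $0$ for $r>R$. An interleaving descends to these quotients, so $\dint^R\leq\dint$.

We use the standard formula for $2d_{GH}(X,Y)$ as the infimum, over correspondences $Z\subseteq X\times Y$, of the distortion
$\sup_{(x,y),(x',y')\in Z}|d(x,x')-d(y,y')|$.

\subsection{Step functions}
Let $\Gamma X$ be the geometric realization of the simplicial set of all tuples in $X$. Fix a compact time interval. To the point of a simplex $(x_0,\dots,x_l)$ with barycentric coordinates $(t_0,\dots,t_l)$ we assign the step function that takes the values $x_0,\dots,x_l$ in this order, for durations proportional to $t_0,\dots,t_l$. This identifies $\Gamma X$ with the set of step functions modulo equality almost everywhere (cf.\ \cite{HM}, \cite{Dri}). The subspace $|\VR^\nu_{<r}X|$ consists of the functions whose sequence of values has weight less than $r$.

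A continuous injection from a compact space to a metric space is an embedding. Hence, on functions with values in a given finite set and with a bounded number of steps, the topology of $\Gamma X$ is that of convergence in measure. We check continuity in this way throughout.

\begin{lemma}\label{lem:chi}
Let $X$ be a metric space of covering dimension at most $m$, and let $\eta>0$. There is a continuous map $\chi:X\to\Gamma X$ such that $\chi(x)$ has at most $m+1$ steps and all its values are within $\eta$ of $x$.
\end{lemma}
\begin{proof}
Take a totally ordered, locally finite open cover $(U_i)$ of multiplicity at most $m+1$ by sets of diameter less than $\eta$. Choose points $z_i\in U_i$ and a subordinate partition of unity $(\varphi_i)$. Let $\chi(x)$ take the values $z_i$ in order, for durations $\varphi_i(x)$.
\end{proof}

\section{The optimal constant}

In this section we find the best constant in \eqref{eq:IX}. The lower bound comes from a homology class that can be killed only by an almost equilateral simplex.

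\begin{lemma}\label{lem:strict}
Let $D\in\Dist_{[n+1]}$ satisfy $D\geq E_{n+1}$ and $D_{i,i+1}>1$ for some $i$. Then $\nu(D)>C_n$.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. For $n\geq1$ let $l\geq1$ be the least integer with $C_l=C_n$. Pass to an $l$-dimensional face $D'$ of $D$ that contains the points $i,i+1$, say in positions $j,j+1$. For $|t|\leq1$ let $E(t)\in\Dist_{[l]}$ be obtained from $E_l$ by changing the distance between $j$ and $j+1$ to $1+t$. The function $f(t)=\nu(E(t))$ is convex. Since $E(-1)=s_jE_{l-1}$, we have $f(-1)=C_{l-1}<C_l=f(0)$. Hence $f(t)>C_l$ for $t>0$, and $\nu(D)\geq\nu(D')\geq f(t)$ for small $t>0$.
\end{proof}

\begin{theorem}\label{th:optimal}
Let $\nu$ be a distance matrix norm, let $\mu$ be $\nu$ or $\nu^\sym$, and let $n\geq0$. For all metric spaces $X,Y$ we have
\begin{equation}
\dint(H_n(\VR^\mu_{<*}X),H_n(\VR^\mu_{<*}Y))\leq2C_{n+1}(\nu)\cdot d_{GH}(X,Y).
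\end{equation}
No smaller constant works, even for finite spaces.
\end{theorem}
\begin{proof}
Let $Z$ be a correspondence of distortion at most $\delta$, with the pseudometrics $d_X,d_Y$ pulled back from $X,Y$. The projection $\VR^\mu_{<r}(Z,d_X)\to\VR^\mu_{<r}X$ is a homotopy equivalence. Indeed, any section of $Z\to X$ gives an inverse, because the simplices of the prism homotopy over a tuple have the same distance matrices as its degeneracies. The same holds for $Y$. By \eqref{eq:shift}, the two weights of a simplex of dimension at most $n+1$ in $Z$ differ by at most $\delta C_{n+1}$. So the inclusions of $(n+1)$-skeleta give a $\delta C_{n+1}$-interleaving on $H_n$.

For the lower bound, let $K$ be the boundary of a simplicial polytope inscribed in $S^n\subset\RR^{n+1}$ with the origin in its interior. Choose it so that any $n+1$ vertices are linearly independent, and the vertices of any path of $n+1$ edges lie in an open hemisphere. Let $X$ be its vertex set, with distance $1$ between adjacent vertices and $1+\varepsilon$ between other distinct vertices, where $0<\varepsilon<1$.

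Consider an $(n+2)$-tuple whose convex hull contains the origin. Its entries are distinct, and in any ordering some two consecutive entries are not adjacent. So its weight is at least $C_{n+1}$, and by Lemma \ref{lem:strict} it exceeds $C_n$. Let $b$ be the least weight of such a tuple. The $(n+1)$-skeleton of $\VR^\mu_{<b}X$ contains a copy of $K$, obtained by ordering the vertices, and it maps linearly to $\RR^{n+1}\setminus\{0\}$. Therefore $\tilde H_n(\VR^\mu_{<b}X)\neq0$.

Since $X$ is finite, there is a largest $e$ with $\tilde H_n(\VR^\mu_{<e}X)\neq0$, and the $(n+1)$-skeleton is constant on some interval $(e-\eta,e]$. We have $e\geq b\geq C_{n+1}$. Let $Y$ be $X$ rescaled by $1+t$, so that $2d_{GH}(X,Y)\leq t(1+\varepsilon)$. If $t>0$ is small and $c<te$, then the structure map of $H_n(\VR^\mu_{<*}Y)$ from $(1+t)e-2c$ to $(1+t)e$ is an isomorphism. It cannot factor through $H_n(\VR^\mu_{<(1+t)e-c}X)$, which is the homology of a point. So the interleaving distance is at least
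\[
te\geq\frac{2C_{n+1}}{1+\varepsilon}\,d_{GH}(X,Y).\qedhere
\]
\end{proof}

\section{Convex spaces and Riemannian manifolds}

This section is devoted to estimates that do not depend on the degree. We show that, in any space close to a finite-dimensional convex space, all classes of high degree die quickly. The definition below is a local version of Takahashi's convex structures \cite{Tak}.

\begin{definition}
Let $0<\rho\leq\infty$. Suppose that a metric space $X$ has a continuous map $(x,y,t)\mapsto[x,y]_t\in X$, defined for $d(x,y)<\rho$ and $t\in[0,1]$, with $[x,y]_0=x$ and $[x,y]_1=y$. We call $X$ \emph{$\rho$-convex} if
\begin{equation}
\diam\{a,x,y\}<\rho\quad\Rightarrow\quad d(a,[x,y]_t)\leq(1-t)d(a,x)+t\,d(a,y).
\end{equation}
We call $X$ \emph{weakly $\rho$-convex} if every ellipse $\{x\mid d(a,x)+d(x,a')\leq c\}$ with $c<\rho$ is closed under the operations $[-,-]_t$.
\end{definition}

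Such an ellipse has diameter at most $c$. So the second condition makes sense, and it follows from the first.

\begin{example}
Convex subsets of normed spaces and CAT(0) spaces are $\infty$-convex. A closed Riemannian manifold is $\rho$-convex for small $\rho$, since small balls are strongly convex and the distance to the center is convex on them. The unit sphere with its geodesic metric is weakly $\pi$-convex, since a non-degenerate spherical ellipse with $c<\pi$ is cut out by a convex quadratic cone.
\end{example}

\begin{theorem}\label{th:convex}
Let $X$ be a metric space of covering dimension at most $m$. For any metric space $Y$, any $0<R<\infty$ and all $n\geq0$ the following holds.
\begin{enumerate}
\item If $X$ is $\rho$-convex, $\nu$ is a distance matrix norm and $R<\rho-2d_{GH}(X,Y)$, then
\[
\dint^R(H_n(\VR^\nu_{<*}X),H_n(\VR^\nu_{<*}Y))\leq2C_{m+1}(\nu)\cdot d_{GH}(X,Y).
\]
\item If $X$ is weakly $\rho$-convex, $m\geq2$, $N\geq1$ is an integer and $R<N(\rho-4d_{GH}(X,Y))$, then
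\[
\dint^R(\MH_{n,<*}(X),\MH_{n,<*}(Y))\leq2N(m+1)\cdot d_{GH}(X,Y).
\]
\item If $X$ is $\rho$-convex and $p<\infty$, then, with $C$ depending only on $p,m,\rho,R$,
\[
\dint^R(H_n(\VR^p_{<*}X),H_n(\VR^p_{<*}Y))\leq C\cdot d_{GH}(X,Y)^{1/2}.
\]
\end{enumerate}
\end{theorem}

As in Hausmann's construction \cite{Hau}, we define the \emph{barycenter} of points $x_0,\dots,x_l$ with positive masses $t_0,\dots,t_l$ of sum $1$ by induction. It is $\beta=[\beta',x_l]_{t_l}$, where $\beta'$ is the barycenter of $x_0,\dots,x_{l-1}$ with normalized masses. Points of mass zero are discarded. Induction on $l$ gives the following.
\begin{itemize}
\item[(B1)] If $X$ is weakly $\rho$-convex and the $x_i$ lie in an ellipse with $c<\rho$, then $\beta$ is defined and lies in this ellipse.
\item[(B2)] If $X$ is $\rho$-convex and $\diam\{a,x_0,\dots,x_l\}<\rho$, then $\beta$ is defined and $d(a,\beta)\leq\sum t_id(a,x_i)$.
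\end{itemize}
In both cases $\beta$ is continuous on the closed simplex of masses.

\begin{proposition}\label{prop:short}
Let $X$ have covering dimension at most $m$, and let $\delta>2d_{GH}(X,Y)$. Assume one of the following.
\begin{enumerate}
\item $X$ is $\rho$-convex, $\nu$ is arbitrary, $N=1$, $R+\delta\leq\rho$, and $\varepsilon=2C_{m+1}\delta$.
\item $X$ is weakly $\rho$-convex, $\nu=\nu_1$, $R/N+2\delta\leq\rho$, and $\varepsilon=N(m+4)\delta$.
\item $X$ is $\rho$-convex, $\nu=\nu_p$ with $p<\infty$, the number $s=RN^{-1/p}$ satisfies $s+\delta\leq\rho/4$, and $\varepsilon=4R(s+\delta)/\rho+2(2N(m+1))^{1/p}\delta$.
\end{enumerate}
Then $H_n(\VR^\nu_{<r}Y)\to H_n(\VR^\nu_{<r+\varepsilon}Y)$ is zero for $r\leq R$ and $n\geq N(m+1)$.
\end{proposition}
\begin{proof}
Choose $\eta>0$, a correspondence of distortion at most $\delta-2\eta$, and maps $f:Y\to X$, $g:X\to Y$ whose graphs lie in it. Let $\tilde\chi(x)=g\circ\chi(x)$, with $\chi$ from Lemma \ref{lem:chi}. The map $f$ changes distances by at most $\delta$. For values $a,a'$ of $\tilde\chi(x),\tilde\chi(x')$ and $y\in Y$ we have
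\begin{equation}\label{eq:anchor}
d(a,a')\leq d(x,x')+\delta,\qquad d(a,y)\leq d(x,fy)+\delta .
\end{equation}

Let $\|\VR^\nu_{<r}Y\|$ be the realization in which simplices are glued along face maps only. Its projection to $|\VR^\nu_{<r}Y|$ is a homology isomorphism. We deform this projection inside $|\VR^\nu_{<r+\varepsilon}Y|$ to a map into the $(N(m+1)-1)$-skeleton. The deformation is defined for a tuple $\sigma$ with barycentric coordinates $t$. It ignores entries with $t_i=0$, so it is compatible with faces.

\emph{Step 1: deleting entries.} In case (1) we do nothing, and call the whole step function a block. In cases (2) and (3) put $s=RN^{-1/p}$, with $p=1$ in case (2). Cut the time interval into $N$ equal parts, and let $t^j_i$ be the time that the $i$-th entry spends in the $j$-th part. The $p$-th powers of the weights of the parts add up to at most $\WW_p(\sigma)^p$, so some part has weight less than $s$. Put
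\begin{equation}
\theta_j=\max\Big\{\min_{i\in J}t_i^j\ \Big|\ \WW_p(\sigma_J)\geq s\Big\},\qquad \hat t^j_i=\max(t^j_i-\theta_j,0),
\end{equation}
where $\sigma_J$ runs over the faces of $\sigma$, and $\max\emptyset=0$. These numbers are continuous in $t$. The support of $\hat t^j$ is empty or has weight less than $s$. If the $j$-th part has weight less than $s$, then $\hat t^j=t^j$. So we can move $t$ linearly to the normalization of $\sum_j\hat t^j$. The result is a concatenation of $N$ possibly empty \emph{blocks} of weight less than $s$.

\emph{Step 2: averaging.} At time $\tau\in[0,1]$ of the deformation, take the initial fraction $\tau$ of each block. Let $\beta\in X$ be the barycenter of its image under $f$, with masses proportional to durations. Replace this initial part by $\tilde\chi(\beta)$, run for the same total duration. We call the entries of $\tilde\chi(\beta)$ \emph{new}.

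The barycenters exist by (B2) in cases (1) and (3). In case (2) they exist by (B1): if the initial part is $(y_0,\dots,y_i)$ and has length $\lambda$, then
\begin{equation}\label{eq:ellipse}
d(fy_0,fy_h)+d(fy_h,fy_i)\leq\lambda+2\delta<\rho\qquad(0\leq h\leq i).
\end{equation}
For fixed $\sigma$ the barycenters stay in a compact set, so only finitely many new values occur. The deformation is continuous in measure, hence continuous. At $\tau=1$ there are at most $N(m+1)$ steps. It remains to bound the weights.

In case (1), the new tuple has the form $(a_0,\dots,a_m,y_j,\dots,y_l)$, possibly after repeating entries. Let $\xi$ be a random entry of the initial part, distributed according to duration. By (B2) and \eqref{eq:anchor}, $d(a_h,y_i)\leq\mathbb E\,d(\xi,y_i)+2\delta$ and $d(a_h,a_{h'})\leq\delta$. So the new distance matrix is at most the expected distance matrix of $(\xi,\dots,\xi,y_j,\dots,y_l)$ plus $2\delta E'$, where $E'$ is obtained from $E_{m+1}$ by faces and degeneracies. By subadditivity its weight is at most $\WW_\nu(\sigma)+2\delta C_{m+1}$.

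In case (2), inserting entries can only increase the length. So it suffices to compare an initial part $(y_0,\dots,y_i)$ with $(y_0,a_0,\dots,a_m,y_i)$. By (B1), \eqref{eq:anchor} and \eqref{eq:ellipse}, the latter has length at most $\lambda+(m+4)\delta$. There are at most $N$ such replacements.

In case (3), assign to all new entries of a block one random entry $\xi$ of its initial part, as above and independently for different blocks. To an old entry $y$ assign $\xi=y$ and $\beta=fy$. The resulting random tuple is a degeneracy of a face of $\sigma$. Consider two different pairs $(\xi,\beta)$ and $(\xi',\beta')$. If $d(f\xi,f\xi')<\rho$ always, then two applications of (B2) give $d(\beta,\beta')\leq\mathbb E\,d(f\xi,f\xi')$. Otherwise $d(\xi,\xi')\geq\rho-\delta-2s\geq\rho/2$ always, and
\[
d(\beta,\beta')\leq\mathbb E\,d(f\xi,f\xi')+2(s+\delta).
\]
Thus the distance from a new entry to any other entry is at most
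\[
\big(1+4(s+\delta)/\rho\big)\,\mathbb E\,d(\xi,\xi')+2\delta ,
\]
and distances between old entries are unchanged. In any subsequence at most $2N(m+1)$ consecutive pairs involve a new entry. Minkowski's inequality now bounds the weight by $\WW_p(\sigma)+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
Take $\delta$ slightly greater than $2d_{GH}(X,Y)$, and let $N,\varepsilon$ be as in Proposition \ref{prop:short}. For $n<N(m+1)$, Theorem \ref{th:optimal} bounds the distance by $C_{N(m+1)}\delta$. For $n\geq N(m+1)$, apply the proposition both to $Y$ and to $X$ itself. It shows that the zero maps form an $\varepsilon/2$-interleaving of the truncated modules. So in all degrees the distance is at most
\begin{equation}\label{eq:max}
\max(C_{N(m+1)}\delta,\ \varepsilon/2).
\end{equation}
This proves (1). It also proves (2), since $m+4\leq2(m+1)$. For (3) and small $\delta$, take $N=\lceil\delta^{-p/2}\rceil$. Then $s\leq R\delta^{1/2}$, and \eqref{eq:max} is $O(\delta^{1/2})$. For the remaining $\delta$ use $\dint^R\leq R$.
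\end{proof}

The next statement shows that the dependence on both the dimension and the scale in Theorem \ref{th:convex}(2) is correct.

\begin{proposition}\label{prop:sphere}
Let $\KK=\ZZ/2$ and let $X$ be the unit sphere $S^m$, $m\geq2$. Let $(N-1)\pi<R<N\pi$ and $n=N(m+1)-1$. Let $Y$ be obtained from $X$ by adding $\delta$ to all non-zero distances. For all small $\delta>0$,
\begin{equation}
\dint^R(\MH_{n,<*}(X),\MH_{n,<*}(Y))\geq n\delta\geq2n\cdot d_{GH}(X,Y).
\end{equation}
\end{proposition}
\begin{proof}
We first use a Borsuk-Ulam argument in the spirit of \cite{HR}. A tuple of length less than $\pi$ lies in an open hemisphere. So integration over the $N$ equal parts of the time interval gives a map $|\VR^1_{<N\pi}X|\to(\RR^{m+1})^N\setminus\{0\}$. We can choose $\chi$ in Lemma \ref{lem:chi} to be odd, by lifting a fine ordered cover of the projective space. Concatenating $\chi(x_1),\dots,\chi(x_N)$ with variable durations maps the join $(S^m)^{*N}=S^n$ to $|\VR^1_{<r}X|$, for any given $r>(N-1)\pi$ and small $\eta$. The composite is odd, hence of odd degree. Therefore
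\begin{equation}\label{eq:bar}
\MH_{n,<r}(X)\to\MH_{n,<R}(X)\ \text{ is non-zero for }(N-1)\pi<r\leq R .
\end{equation}

Suppose that the truncated modules are $c$-interleaved with $c<n\delta$. Choose $r>(N-1)\pi$ with $r'=r+c-n\delta<(N-1)\pi$. A normalized $n$-cycle of $\VR^1_{<r+c}Y$ is a cycle of $\VR^1_{<r'}X$. It is zero if $N=1$. Otherwise it bounds in $\VR^1_{<(N-1)\pi}X$, by Proposition \ref{prop:short}(2) applied to $X$ itself with $r'$, $N-1$ and an arbitrarily small error. So it bounds in $Y$ at scale $(N-1)\pi+(n+1)\delta$. This contradicts \eqref{eq:bar} once $(N-1)\pi+(2n+1)\delta\leq R$.
\end{proof}

\section{Example: a perturbed triangle}

In this section we construct a compact space with long bars in arbitrarily high degrees. We identify a point $x=(s,t)\in\RR^2$, $s\leq t$, with the interval $[s,t]$, and write $\|\cdot\|$ for the $\ell_1$-norm on $\RR^2$. We use the functions
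\[
g=t-s,\qquad c=s+t,\qquad P=2s+t,\qquad Q=s+2t .
\]
Let $u=[-1,0]$, $v=[1,2]$ and
\begin{equation}
X=\{u,v\}\cup\{x\mid -1/2\leq P(x)\leq Q(x)\leq7/2\}.
\end{equation}
On $X$ we have $g\leq4$, and each of $u,v$ is at $\ell_1$-distance at least $3/4$ from all other points. Put $A=1000$ and
\begin{equation}
\begin{split}
h(x,y)&=\min\{g(x)/8,\ g(y)/8,\ 4|x\cap y|\},\\
F(x,y)&=g(x)+g(y)-h(x,y),\\
d'(x,y)&=\min\{A\|x-y\|,\ F(x,y)\},
\end{split}
\end{equation}
where $|x\cap y|$ is the length of the intersection. The function $F$ is $5$-Lipschitz in each variable, and $F(x,y)\geq\max(g(x),g(y))$. In particular, $F(x,y)+F(y,z)\geq F(x,z)$. It follows that $d'$ is a pseudometric and that $|g(x)-g(y)|\leq d'(x,y)$. Fix any $\Lambda\geq27A$ and give $X$ the metric
\begin{equation}
d(x,y)=\Lambda\|x-y\|+d'(x,y).
\end{equation}
It is $(1+A/\Lambda)$-bi-Lipschitz equivalent to a multiple of the $\ell_1$-metric. In the $\ell_1$-metric, $X$ is $3/4$-convex.

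\begin{theorem}\label{th:example}
Let $r_1=4\Lambda+4$ and $r_0=r_1-1/A$. For every $k\geq1$, the map that forgets the order of a tuple induces a non-zero homomorphism
\[
H_{2k+1}(\VR^1_{<r_0}X)\longrightarrow H_{2k+1}(\vr^1_{<r_1}X).
\]
\end{theorem}

Here is the plan of the proof. A partition of $[0,1]$ into $k$ intervals gives a tuple $(u,x_1,\dots,x_k,v)$ of length $r_1$. We can shorten it by deleting an entry, by opening a gap, or by creating a small overlap. The gain is proportional to the sizes of the intervals involved. By varying the partition we make these sizes add up to a constant independent of $k$, and obtain a sphere of short tuples. We detect this sphere by a map to $\RR^{2k+2}$ that vanishes only on long tuples.

\subsection{Lengths of tuples}
For a tuple $\sigma$ with first entry $a$ and last entry $b$, let $\ell(\sigma)$ be its $d'$-length, and put
\[
\ex(\sigma)=\ell(\sigma)-(c(b)-c(a)),\qquad o(a,b)=t(a)-s(b).
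\]
The \emph{excess} $\ex$ is additive when a tuple is cut at an entry. Note that $c(v)-c(u)=4$ and
\begin{equation}\label{eq:c}
c(b)-c(a)=g(a)+g(b)-2o(a,b).
\end{equation}

\begin{lemma}\label{lem:excess}
Let $\sigma=(y_0,\dots,y_l)$, $a=y_0$ and $b=y_l$.
\begin{enumerate}
\item We have $\ex(\sigma)\geq\min\{0,\ 2o(a,b)-h(a,b)\}$.
\item If $d'=F$ on pairs $(y_{i_1},y_{i_2})$ and $(y_{i_3},y_{i_4})$ with $i_1\leq i_2\leq i_3\leq i_4$, then $\ex(\sigma)\geq2o(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from $\ell(\sigma)\geq d'(a,b)$ and \eqref{eq:c}. In (2) we have
\[
\ell(\sigma)\geq d'(a,y_{i_1})+g(y_{i_1})+g(y_{i_4})+d'(y_{i_4},b)\geq g(a)+g(b).\qedhere
\]
\end{proof}

Write $x\leq y$ if $P(x)\leq P(y)$ and $Q(x)\leq Q(y)$. Then $X$ is a sublattice of the plane, with least element $u$ and greatest element $v$. The next lemma lets us pass from tuples to sets.

\begin{lemma}\label{lem:sort}
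Let $Z\subset X$ be finite. Suppose that the sublattice generated by $Z$ contains an increasing tuple $\sigma$ from $u$ to $v$ with $\ell(\sigma)\geq4$. Then every ordering of $Z$ has $d$-length at least $r_1$.
\end{lemma}
\begin{proof}
Both $X\setminus\{u\}$ and $X\setminus\{v\}$ are sublattices, so $u,v\in Z$. Let $\tau=(y_0,\dots,y_l)$ be an ordering of $Z$, say with $u$ before $v$. If $y_0\neq u$ or $y_l\neq v$, its $\ell_1$-length is at least $4+3/4$, and we are done. Otherwise its $\ell_1$-length is $4+e$, where $e$ is the sum over its edges of the non-negative numbers
\[
e_i=\|y_{i+1}-y_i\|-(c(y_{i+1})-c(y_i)).
\]

If $x\not\leq y$, then the positive parts of the coordinates of $y-x$ add up to at most twice the sum of the negative parts. Hence $c(y)-c(x)\leq\|y-x\|/3$. So, if $i<j$ and $y_i\not\leq y_j$, the $\ell_1$-length of the segment $(y_i,\dots,y_j)$ is at most $\frac32(e_i+\dots+e_{j-1})$. Mark the edges of all such segments. A minimal family of these segments covering the marked edges covers each edge at most twice. So the marked edges have total $\ell_1$-length at most $3e$.

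Removing the unmarked edges splits $\tau$ into consecutive groups $G_1,G_2,\dots$. Their $\ell_1$-lengths $\lambda_i$ satisfy $\sum\lambda_i\leq3e$, and $\bigvee G_i\leq\bigwedge G_{i+1}$. The union of the order intervals $[\bigwedge G_i,\bigvee G_i]$ is a sublattice, so it contains $\sigma$. Insert all the points $\bigwedge G_i$ and $\bigvee G_i$ into $\sigma$; this does not decrease $\ell(\sigma)$.

For any vector $z$ we have $\|z\|\leq|P(z)|+|Q(z)|\leq3\|z\|$. Therefore the $d'$-diameter of the $i$-th order interval is at most $3A\lambda_i$, and so is the $d'$-length of any increasing tuple in it. The jump from $\bigvee G_i$ to $\bigwedge G_{i+1}$ is thus longer than the corresponding unmarked edge by at most $3A(\lambda_i+\lambda_{i+1})$. We obtain
\[
4\leq\ell(\sigma)\leq\ell(\tau)+9A\sum\lambda_i\leq\ell(\tau)+\Lambda e .
\]
So the $d$-length $\Lambda(4+e)+\ell(\tau)$ of $\tau$ is at least $r_1$.
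\end{proof}

\subsection{The test map}
Call $x,y$ \emph{far} if $A\|x-y\|>2(g(x)+g(y))$. In this case $d'(x,y)=F(x,y)$. Each of $u,v$ is far from all other points of $X$.

Fix $k\geq1$ and use the time interval $[0,3k+4]$. Put
\[
I_j=[3j,3j+1]\quad(0\leq j\leq k+1),\qquad W_j=[3j,3j+4]\quad(0\leq j\leq k).
\]
For $\gamma\in\Gamma X$ and $0\leq j\leq k$ we define the following numbers.
\begin{itemize}
\item Let $\alpha_j^-$ and $\alpha_j^+$ be the measures of the sets of pairs $\tau<\tau'$, in the left and in the right half of $W_j$ respectively, for which $\gamma(\tau),\gamma(\tau')$ are far. Put $\psi_j=\alpha_j^--\alpha_j^+$.
\item Let $\pi_j$ be the measure of the set of quadruples $\tau_1<\tau_2<\tau_3<\tau_4$ in $W_j$ for which $\gamma(\tau_1),\gamma(\tau_2)$ are far and $\gamma(\tau_3),\gamma(\tau_4)$ are far. To $\pi_0$ we add the measure of $\{\tau\in I_0\mid\gamma(\tau)\neq u\}$, and to $\pi_k$ the measure of $\{\tau\in I_{k+1}\mid\gamma(\tau)\neq v\}$.
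\item Put $\omega_j=\int_{I_j}t(\gamma(\tau))\,d\tau-\int_{I_{j+1}}s(\gamma(\tau))\,d\tau$.
\end{itemize}
All of them are continuous on $\Gamma X$. For a positive integer $M$ we define
\begin{equation}
\Theta_M:\Gamma X\longrightarrow\RR^{2k+2},\qquad\Theta_M=(\psi_j,\ \omega_j-M\pi_j)_{0\leq j\leq k}.
\end{equation}

Suppose that $\Theta_M(\gamma_M)=0$ and $\gamma_M\to\gamma$ along a sequence $M\to\infty$. Then $\omega_j(\gamma)\geq0$ and $\psi_j(\gamma)=0$. Since $\omega_j$ is bounded, $\pi_j(\gamma)=0$. As $\pi_j\geq\alpha_j^-\alpha_j^+$, we get $\alpha_j^\pm(\gamma)=0$. Thus
\begin{equation}\label{eq:limit}
\begin{gathered}
\gamma\text{ does not take two far values on any half of any }W_j,\\
\gamma=u\text{ on }[0,2],\qquad\gamma=v\text{ on }[3k+2,3k+4].
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:zeros}
Suppose that $\Theta_M$ has a zero on the closed simplex of a tuple $\sigma$ for infinitely many $M$. Then $\sigma$ contains $u$ and $v$, and $\ell(\sigma)\geq4$.
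\end{lemma}
\begin{proof}
Choose zeros $\gamma_M$ whose barycentric coordinates converge, and let $\gamma$ be the limit. For $0\leq j\leq k+1$, let $V_j$ be the set of entries of $\sigma$ that spend positive time in $[3j-1,3j+2]$ in the limit. Let $B_j$ be the segment of $\sigma$ from the first entry of $V_j$ to the last one. We extend $B_0$ to the beginning of $\sigma$ and $B_{k+1}$ to its end. Let $L_j$ be the segment from the last entry of $B_j$ to the first entry of $B_{j+1}$; it may consist of one entry. For large $M$, the entries used by $\gamma_M$ on $W_j$ lie in $B_j\cup L_j\cup B_{j+1}$. Those used on $I_0$ and $I_{k+1}$ lie in $B_0$ and $B_{k+1}$.

Let $x_j$ be a value of $\gamma$ on $I_j$, and put $g_j=g(x_j)$. By \eqref{eq:limit}, no $y\in V_j$ is far from $x_j$, so
\[
\|y-x_j\|\leq\frac{4g_j}{A-2}\leq\frac{g_j}{200}.
\]
Let $\delta_j\leq g_j/100$ be the $\ell_1$-diameter of $V_j$, and put $\ell_j=\ell(B_j)$. Then
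\begin{equation}\label{eq:block}
\ell_j\geq\min\{A\delta_j,\ 0.995g_j\}\geq99\delta_j .
\end{equation}
We claim that
\begin{equation}\label{eq:link}
\ex(L_j)\geq-\tfrac13(\ell_j+\ell_{j+1})\qquad(0\leq j\leq k).
\end{equation}
This suffices. Indeed, $L_0$ starts at $u$, $L_k$ ends at $v$, and $\ex(B_j)\geq\ell_j-\delta_j\geq\frac23\ell_j$ for $1\leq j\leq k$. Hence
\[
\ell(\sigma)-4=\ell_0+\ell_{k+1}+\sum_{j=1}^k\ex(B_j)+\sum_{j=0}^k\ex(L_j)\geq0 .
\]

To prove \eqref{eq:link}, let $a\in V_j$ and $b\in V_{j+1}$ be the ends of $L_j$. Put $o=o(a,b)$ and $\delta=\delta_j+\delta_{j+1}$. Then $|o-\omega_j(\gamma)|\leq\delta$, so $o\geq-\delta$. By \eqref{eq:block}, $2\delta\leq0.03(\ell_j+\ell_{j+1})$. There are three cases.

\emph{Case 1: $\omega_j(\gamma)=0$.} Here $|o|\leq\delta$. Since $h(a,b)\leq4\max(o,0)$, Lemma \ref{lem:excess}(1) gives $\ex(L_j)\geq-2\delta$.

\emph{Case 2: $\ell_i\geq g_i/2$ for some $i\in\{j,j+1\}$.} Here $h(a,b)\leq1.005g_i/8\leq0.26\ell_i$. Lemma \ref{lem:excess}(1) gives $\ex(L_j)\geq-2\delta-0.26\ell_i$.

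\emph{Case 3: $\omega_j(\gamma)>0$, and $\ell_i<g_i/2$ for $i=j,j+1$.} For $y\in B_j$ we have $d'(y,a)<g_j/2<F(y,a)$, so
\begin{equation}\label{eq:tight}
A\|y-a\|=d'(y,a)\leq0.51g(a).
\end{equation}
The same holds for $B_{j+1}$ and $b$. In particular, all entries of $B_0$ equal $u$ if $j=0$, and all entries of $B_{k+1}$ equal $v$ if $j=k$. So the additional term in $\pi_j(\gamma_M)$, if there is one, vanishes for large $M$. On the other hand, $M\pi_j(\gamma_M)=\omega_j(\gamma_M)>0$ for large $M$. Hence $B_j\cup L_j\cup B_{j+1}$ contains two successive far pairs.

In these pairs, replace the entries of $B_j$ by $a$ and those of $B_{j+1}$ by $b$. This preserves the order. If a far pair $y,y'$ becomes $z,z'$, then \eqref{eq:tight} gives
\[
A\|z-z'\|\geq\big(2(1-0.51/A)-0.51\big)(g(z)+g(z'))\geq F(z,z').
\]
So Lemma \ref{lem:excess}(2) applies to $L_j$, and $\ex(L_j)\geq2o\geq-2\delta$.
\end{proof}

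\subsection{The sphere}
For $\gamma\in\Gamma X$, let $S\gamma$ be the step function whose $P$- and $Q$-coordinates are the increasing rearrangements of those of $\gamma$. It depends only on the distribution of $\gamma$. So $S$ is also defined on the realization of the complex of all finite subsets of $X$, and it is continuous there. If $Z$ is the set of values of $\gamma$, then $S\gamma$ is increasing and takes values in the sublattice generated by $Z$. Indeed, $(S\gamma)(\tau)=\bigwedge_G\bigvee G$, where $G$ runs over the subsets of $Z$ in which $\gamma$ spends time at least $\tau$.

\begin{lemma}\label{lem:sphere}
There is a map $\Phi:S^{2k+1}\to|\VR^1_{<r_0}X|$ such that, for all large $M$, the composite $\Theta_MS\Phi$ avoids $0$ and has degree $\pm1$.
\end{lemma}
\begin{proof}
Write $z^\pm=\max(\pm z,0)$ and $\theta=1/A$. Consider two convex bodies of dimension $k+1$,
\[
\BB=\Big\{(z_0,\dots,z_{k+1})\ \Big|\ \sum z_j=1,\ \sum z_j^-\leq1\Big\},\qquad
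\DD=\Big\{(w_0,\dots,w_k)\ \Big|\ \sum|w_j|\leq1\Big\}.
\]
We define $\Phi$ on $\BB\times\DD$ and then restrict it to the boundary.

\emph{Construction.} For $(z,w)\in\BB\times\DD$ and $1\leq j\leq k$ put
\[
q_j=\tfrac16(|w_{j-1}|+|w_j|)+\tfrac13z_j^-+q ,
\]
where $q\geq1/(3k)$ is determined by $\sum q_j=1$. Let $b_j=q_1+\dots+q_j$, and put $x_0=u$, $x_{k+1}=v$,
\[
x_1=[-\theta w_0,\ b_1+\theta w_1],\qquad x_j=[b_{j-1},\ b_j+\theta w_j]\quad(2\leq j\leq k).
\]
These points lie in $X$. We have $o(x_j,x_{j+1})=\theta w_j$ for $0\leq j\leq k$, and $g(x_j)\geq q_j/2$ for $1\leq j\leq k$. In particular, both $g(x_j)$ and $g(x_{j+1})$ are at least $|w_j|/12$. Hence
\begin{equation}\label{eq:monotone}
s(x_{j+1})-s(x_j)\geq g(x_j)/2,\qquad t(x_{j+1})-t(x_j)\geq g(x_{j+1})/2,
\end{equation}
and $h(x_j,x_{j+1})=4\theta w_j^+$. By \eqref{eq:monotone}, the points $x_j$ are pairwise far, with a margin that is uniform in $(z,w)$.

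Take $\chi$ from Lemma \ref{lem:chi} with small $\eta$. Let $\Phi(z,w)$ be the concatenation of $\chi(x_0),\dots,\chi(x_{k+1})$ with durations proportional to $z_0^+,\dots,z_{k+1}^+$. This is a continuous map to $\Gamma X$. Below, the constants in $O(\eta)$ depend only on $k$ and $\Lambda$.

\emph{Lengths on the boundary.} Let $\sigma$ be the tuple of those $x_j$ for which $z_j>0$. The $d$-length of $\Phi(z,w)$ is that of $\sigma$ up to $O(\eta)$. By \eqref{eq:monotone}, the $\ell_1$-length of $\sigma$ is at most $4$. If $w\in\partial\DD$, then \eqref{eq:c} gives
\[
\ell(\sigma)\leq\ell(x_0,\dots,x_{k+1})=4+\sum_j(2\theta w_j-4\theta w_j^+)=4-2\theta .
\]
Now let $z\in\partial\BB$, so that $\sum z_j^-=1$. We use $d'(x,y)\leq g(x)+g(y)$ and
\[
g(u)+2\sum_{j=1}^kg(x_j)+g(v)=4+2\theta\sum_j w_j\leq4+2\theta .
\]
To bound $\ell(\sigma)$ we may omit from the left-hand side the terms with $z_j<0$. Each of them is at least $z_j^-/3$. So $\ell(\sigma)\leq4+2\theta-1/3$. In both cases $\Phi(z,w)$ has $d$-length at most $r_1-2\theta+O(\eta)$, which is less than $r_0$ for small $\eta$.

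\emph{The degree.} Let $\tau_0\leq\dots\leq\tau_k$ be the switching times, where $\tau_j$ is the time at which the concatenation passes from $\chi(x_j)$ to $\chi(x_{j+1})$. For small $\eta$, \eqref{eq:monotone} shows that $S$ acts separately on each of the $k+2$ pieces. The values of $S\Phi$ on the $j$-th piece are within $O(\eta)$ of $x_j$. Two values are far exactly when they belong to different pieces. Let $z^*$ be the unique point of $\BB$ for which $\tau_j=3j+2$ for all $j$. Its coordinates are positive, and the $\tau_j$ are local coordinates on $\BB$ near it.

Take a convergent sequence of zeros of $\Theta_MS\Phi$ with $M\to\infty$. By \eqref{eq:limit}, each switching time converges to one of the $k+1$ numbers $3j+2$. Suppose that some $3j+2$ is not such a limit. Then for large $M$ the interval $W_j$ lies in a single piece, say the $i$-th, while $I_0$ and $I_{k+1}$ lie in the first and last pieces. So $\pi_j=0$ and $\omega_j=g(x_i)+O(\eta)>0$, a contradiction. Thus $z\to z^*$.

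Let $U$ be a small cube around $z^*$ in the coordinates $\tau_j$. We have shown that for large $M$ all zeros have $z$ in the interior of $U$. On $U\times\DD$ we have $\pi_j=0$ and $\omega_j=\theta w_j+O(\eta)$. Moreover, $\psi_j=-y(2-|y|)$ there, where $y=\tau_j-3j-2$. So for small $\eta$ there are no zeros on $\partial(U\times\DD)$, and the degree on this boundary is $\pm1$. By excision the same holds on $\partial(\BB\times\DD)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Suppose that the image of the sphere $\Phi$ is null-homologous in $\vr^1_{<r_1}X$. Then it is null-homologous in a finite subcomplex $K$. The set $S(|K|)$ is covered by the simplices of finitely many increasing tuples, each lying in the sublattice generated by a simplex of $K$. By Lemma \ref{lem:sort}, none of these tuples both contains $u,v$ and has $\ell\geq4$. By Lemma \ref{lem:zeros}, $\Theta_MS$ maps $|K|$ to $\RR^{2k+2}\setminus\{0\}$ for large $M$. So $\Theta_MS\Phi$ is null-homologous there, which contradicts Lemma \ref{lem:sphere}.
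\end{proof}

\begin{corollary}\label{cor:example}
For every $1\leq p<\infty$ there are a compact doubling metric space $X_p$ and constants $R,\kappa>0$ with the following property. For every finite metric space $Y$ and all sufficiently large odd $n$,
\begin{equation}\label{eq:final}
\dint^R(H_n(\VR^p_{<*}X_p),H_n(\VR^p_{<*}Y))\geq\kappa .
\end{equation}
Moreover, for every odd $n\geq3$, this inequality holds for some finite $Y\subset X_p$ with $d_{GH}(X_p,Y)\leq Rn^{-1/p}$. Both statements also hold for $\vr^p$.
\end{corollary}
\begin{proof}
Let $X_p=(X,d^{1/p})$. It is compact and doubling. The triangle inequality for $d$ gives $\VR^p_{<r}X_p=\VR^1_{<r^p}X$ and $\vr^p_{<r}X_p=\vr^1_{<r^p}X$. Put $R=r_1^{1/p}$ and $2\kappa=R-r_0^{1/p}$. The map of Theorem \ref{th:example} factors through both $\VR^1_{<r_1}X$ and $\vr^1_{<r_0}X$. So, for both filtrations of $X_p$ and every odd $n\geq3$, the structure map on $H_n$ from $R-2\kappa$ to $R$ is non-zero.

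If all non-zero distances in $Y$ are at least $Rn^{-1/p}$, then $Y$ has no non-degenerate $n$-simplices of weight less than $R$. Its truncated module is then zero, which gives \eqref{eq:final}. This applies to any finite $Y$ for large $n$. For a given $n$ it applies to a maximal $Rn^{-1/p}$-separated subset of $X_p$.
\end{proof}

Thus the growth $n^{1/p}$ of the constant in Theorem \ref{th:optimal} already occurs for finite samples of one compact doubling space, on one bounded range of scales.

\end{document}
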